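\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}

\title{On universal fractional maps:\\
Arbitrary attractors at every non-integer order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a scalar map with power-law or falling factorial memory of any non-integer order $\alpha>0$ can reproduce any finite-dimensional dissipative map on an open set of initial data. With a suitable polynomial nonlinearity it has any prescribed hyperbolic attractor, any number of overlapping strange attractors, or a periodic sink approached as a power of time. The integers $\alpha\ge2$ are the only orders at which Caputo maps cannot have attracting cycles. We also find linearly stable cycles of the fractional standard map for an open dense set of orders $2<\alpha<3$.
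\end{abstract}

\section{Introduction}

This paper belongs both to discrete fractional calculus and to the theory of attractors. A periodically kicked fractional differential equation can be integrated exactly. The result is a map in which each past state acts on the present one with a power-law weight \cite{TZ,E13}. Fractional difference equations give maps with asymptotically the same weights. Such maps model adaptation, viscoelasticity and the growth of populations (see the references in \cite{Review}).

The review \cite{Review} describes their behavior for $0<\alpha<2$, mainly on numerical evidence:
{\bf a.} periodic sinks approached as a power of time;
{\bf b.} chaotic attractors, which may overlap;
{\bf c.} cascades of bifurcations, in the parameters and on single trajectories.
Later work gave equations for the cycles at all orders \cite{EH} and stability conditions for cycles of period two \cite{BG}.

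Much less is known for $\alpha>2$. Maps of integer order $\alpha\ge2$ preserve volume \cite{E13}, and linear theory with constant coefficients points to instability above order two. The sector $|\arg\lambda|>\alpha\pi/2$ of stable eigenvalues of a fractional differential equation \cite{Matignon} is then empty. So is the stability region of the one-term difference equation studied in \cite{CB}. We know of no published proof that a fractional map with $\alpha>2$ can have an attractor.

We show that properties {\bf a} and {\bf b} occur at every non-integer order. They are special cases of a general fact: the nonlinearity can be chosen to produce any finite-dimensional dissipative dynamics.

Realization theorems of this kind are known for parabolic and delay equations \cite{Polacik,FM}. We also borrow the idea of controlling a linear system by a periodic memoryless gain \cite{AW}, the representation of functions by sums of ridge functions \cite{Pinkus}, and the idea of running a network sequentially through one node \cite{Stelzer}. The difficulty here is that the memory kernel is prescribed, has infinite range, and grows when $\alpha>1$.

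Section~\ref{memory} states the main theorem. Section~\ref{linear} treats linear maps with periodic coefficients, and Section~\ref{attractors} completes the proof. Section~\ref{standard} deals with the standard map, and Section~\ref{conclusion} lists open problems.

\section{Universal Maps with Power-Law Memory}
\label{memory}

With $N=\lceil\alpha\rceil$, the universal maps of \cite{Review} can be written as
\begin{equation}
x_n=\phi_n-\sum_{k=0}^{n-1}U(n-k)G(x_k),\qquad n\ge0,
\label{map}
\end{equation}
where $U(n)=0$ for $n\le0$ and, for $n\ge1$,
\begin{equation}
U(n)=\frac{n^{\alpha-1}}{\Gamma(\alpha)}\qquad\text{or}\qquad
U(n)=\frac{\Gamma(n+\alpha-1)}{\Gamma(\alpha)\Gamma(n)}.
\label{kernels}
\end{equation}
The first kernel gives the Caputo map if $\phi$ is a polynomial of degree less than $N$. It gives the Riemann--Liouville map if $\phi_0=x_0$ and $\phi_n=\sum_{k=1}^{N-1}c_kn^{\alpha-k}$ for $n\ge1$. The second kernel, with a polynomial $\phi$, gives the Caputo difference map after a shift of the index by $N-1$. The coefficients of $\phi$, including $x_0$, are the initial data. We call the numbers $\kappa_k=-G(x_k)$ \emph{kicks} and the convolution $U*\kappa$ their \emph{field}.

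Unless stated otherwise, $\alpha$ is not an integer and sequences vanish at negative indices. A hat denotes the generating function. Let $\hat e_\beta=(1-z)^{-\beta}$, $\nabla^\beta v=e_{-\beta}*v$, and
\[
\gamma_0=\alpha-N+1\in(0,1),\qquad \|v\|_\gamma=\sup_n(1+n)^\gamma|v_n|.
\]
Let $\cA$ be the space with the norm $\|\cdot\|_{1+\alpha}$. Let $\cM$ be the span of the sequences $n^{\alpha-1-i}$, $i=0,1,\dots$, taken to be zero at $n=0$. We use three elementary facts.

\smallskip\noindent
{\bf F1.} Convolution with $a\in\cA$ has norm at most $C\|a\|_\cA$ on $\cA$ and in each $\|\cdot\|_\gamma$, $0\le\gamma\le1$. Also, $e_{-\beta}\in\cA$ for $\beta\ge\alpha$.

\smallskip\noindent
{\bf F2.} By the asymptotic expansion of a ratio of gamma functions, $\cM+\cA$ is spanned by $\cA$ and the sequences $e_{\alpha-i}$. It contains all shifts of $U$ and of the Riemann--Liouville term $\phi$. Since $\nabla^\alpha e_{\alpha-i}$ has finite support, $\nabla^\alpha$ maps $\cM+\cA$ into $\cA$. In particular $A=\nabla^\alpha U\in\cA$ and $\hat A(1)=1$. For a polynomial $\phi$ of degree less than $N$, $\nabla^\alpha\phi=O(n^{-\gamma_0})$.

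\smallskip\noindent
{\bf F3.} For the subsequence $v^{(q)}_k=v_{qk}$ and $0\le\gamma\le1$,
\begin{equation}
\|\nabla^\alpha v^{(q)}\|_\gamma\le C_q\|\nabla^\alpha v\|_\gamma,\qquad
\|v\|_\gamma\le C_q\big(\|v^{(q)}\|_\gamma+\|\nabla^\alpha v\|_\gamma\big).
\label{sampling}
\end{equation}
The first bound follows from $(1-z^q)^\alpha=\prod_{\omega^q=1}(1-\omega z)^\alpha$. For the second, take an integer $m\ge2\alpha$ and extrapolate $v_n$ polynomially from the last $m$ multiples of $q$. The error is a finite combination of values of $\nabla^mv=e_{\alpha-m}*\nabla^\alpha v$.

\smallskip
Applying $\nabla^\alpha$ to Eq.~(\ref{map}) gives
\begin{equation}
\nabla^\alpha x=\nabla^\alpha\phi-A*G(x).
\label{diff}
\end{equation}
For the first kernel this is the difference equation of \cite{Review,E15}, and the numbers $\Gamma(\alpha)A_{k+1}$ are the fractional Eulerian numbers. A \emph{limit trajectory} is a bounded two-sided solution of $\nabla^\alpha x=-A*G(x)$. By dominated convergence, every pointwise limit of shifts of a bounded trajectory is a limit trajectory. Attractors are sets of limit trajectories with the product topology.

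\begin{theorem}
\label{main}
Let $\alpha>0$ be non-integer. Let $D\subset\R^d$ be compact, let $\Phi$ be a $C^1$ map defined near $D$ with $\Phi(D)\subset\operatorname{int}D$, and let $Y^1,\dots,Y^M\in D$ and $\epsilon>0$. For each of the three maps (\ref{map}) there are a polynomial $G$, integers $0\le t_1<\dots<t_d<P$ and $k_0$, and constants $a_i$, such that the vectors
\[
Y_k=(x_{kP+t_1}-a_1,\dots,x_{kP+t_d}-a_d)
\]
have the following properties.

{\rm(a)} For each $s\le M$ there is a non-empty open set of initial data whose trajectories are bounded and satisfy $|Y_{k_0}-\Phi(Y^s)|<\epsilon$ and
\[
Y_k\in D,\qquad |Y_{k+1}-\Phi(Y_k)|<\epsilon\qquad\text{for all }k\ge k_0.
\]

{\rm(b)} Suppose that $\Phi$ is an embedding and $\Lambda=\bigcap_n\Phi^n(D)$ is hyperbolic. Then there is a homeomorphism $\Theta$ of $\Lambda$ onto a set of limit trajectories which conjugates $\Phi$ to the shift by $P$ and satisfies $|Y_0(\Theta(Y))-Y|<\epsilon$. For every trajectory in {\rm(a)}, all limits of its shifts by multiples of $P$ belong to $\Theta(\Lambda)$.

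{\rm(c)} If $\Lambda$ in {\rm(b)} is one point, these trajectories converge to a cycle $x^*$, and $x_n-x_n^*=O(n^{N-1-\alpha})$. In the two Caputo maps with $\alpha>1$ and $\deg\phi=N-1$, this $O$ cannot be replaced by $o$.

These properties persist under changes of $G$ that are $C^1$-small on a sufficiently large interval.
\end{theorem}

For $1<\alpha<2$, the rate in (c) is the law $n^{1-\alpha}$ observed for the Caputo standard map in \cite{Review}.

\begin{corollary}
\label{cor}
{\rm(i)} At every non-integer order and for every $M$, some polynomial $G$ produces $M$ disjoint strange attractors. Each attracts an open set of initial data, and their projections to the $x$ axis contain a common interval.

{\rm(ii)} A Caputo map of order $\alpha$ can have a cycle attracting an open set of initial data if and only if $\alpha\notin\{2,3,\dots\}$.
\end{corollary}

\begin{proof}
(i) Take $M$ disjoint copies of the Smale--Williams solenoid in $\R^3$ \cite{KH}, translated along the third axis, with one point $Y^s$ in each. They are connected and have the same projection to the first axis. For small $\epsilon$, the values of $x_{t_1}$ on each of their images under $\Theta$ therefore cover a common interval.

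(ii) The case $\alpha=1$ is classical, and non-integer orders are covered by (c). For $\alpha=N\ge2$ we recall the volume argument \cite{E13}. Regard $U$ as a polynomial, and take as the state the polynomial
\[
\pi_n(t)=\phi_{n+t}-\sum_{k<n}U(n+t-k)G(x_k).
\]
One step subtracts $G(\pi_n(0))U$ and shifts $t$. Since $U(0)=0$, both operations preserve volume. The state is a continuous function of $x_n,\dots,x_{n+N-1}$. An attracting cycle would thus draw a set of positive volume to a finite set, which Egorov's theorem forbids.
\end{proof}

\section{Linear Maps with Periodic Coefficients}
\label{linear}

We need a finite sequence of gains that shapes the field of one kick and is transparent to the smooth field left by the distant past. We first construct it for the kernel $u(t)=t^{\alpha-1}$, with $u(t)=0$ for $t\le0$.

A \emph{filter} is a finite set of sites $Z\subset\mathbb{Q}$ with gains $\lambda_t$. Its \emph{response} to an input $\chi\in\R^Z$ is defined recursively by
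\begin{equation}
\kappa_t=\lambda_t\Big(\chi(t)+\sum_{s\in Z}u(t-s)\kappa_s\Big).
\label{filter}
\end{equation}
The bracket is the total field at $t$. Fix $J$ and put $m(\kappa)=(\sum_t\kappa_tt^i)_{i=0}^J$.

Call a subspace of $\R^Z$ with a basis $\chi_1,\dots,\chi_\nu$ \emph{controllable} if the following holds. For any targets $\mu_1,\dots,\mu_\nu\in\R^{J+1}$, some gains give the response to each $\chi_i$ the moments $\mu_i$, and these gains extend to a continuous solution for all nearby inputs and targets. By linearity, the choice of basis does not matter.

\begin{lemma}
\label{L1}
Let $\cT$ be a finite-dimensional space of real analytic functions on an open interval $I$, and let $\nu\le\dim\cT$. There is a finite set $Z\subset I\cap\mathbb{Q}$, on which restriction of $\cT$ is injective, such that every $\nu$-dimensional subspace of $\R^Z$ sufficiently close to a subspace of $\cT|_Z$ is controllable.
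\end{lemma}

\begin{proof}
We use induction on $\nu$, the case $\nu=0$ being trivial. The Grassmannian of $\cT$ is compact, and unused sites can be given zero gains. It is therefore enough to treat the subspaces near one subspace $\operatorname{span}(\chi_1,\dots,\chi_\nu)\subset\cT$.

Choose a rational $t_0\in I$ with $\chi_1(t_0)\ne0$, and change the basis so that $\chi_i(t_0)=0$ for $i\ge2$. On $I\cap(t_0,\infty)$ put
\[
\cT'=\cT\oplus\operatorname{span}\{(t-t_0)^{\alpha-1-j}:0\le j<N\}.
\]
The sum is direct because $\alpha$ is not an integer. Let $Z'$ be the set given by the induction hypothesis for $\cT'$ and $\nu-1$. We add sites near $t_0$ that take care of $\chi_1$.

\emph{The new sites.} Consider the $q=J+1+|Z'|$ functions $t^i$, $0\le i\le J$, and $u(t'-t)$, $t'\in Z'$. Their Wronskian at $t_0$ is a non-zero multiple of the Vandermonde determinant of the numbers $1/(t'-t_0)$. Hence their span has a basis
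\[
\psi_l(t)=(t-t_0)^l+O(|t-t_0|^q),\qquad 0\le l<q.
\]
For $0=\tau_0<\dots<\tau_q$ put
\[
\xi_k=\prod_{j\ne k}(\tau_k-\tau_j)^{-1},\qquad f_k=\sum_{j<k}u(\tau_k-\tau_j)\xi_j .
\]
Then $\sum_k\xi_k\tau_k^l=0$ for $l<q$. For $k\ge1$ the analytic function $f_k$ of the $\tau_j$ is not identically zero. Indeed, as $\tau_k\downarrow\tau_{k-1}$, its last term has the singularity $(\tau_k-\tau_{k-1})^{\alpha-2}$ and the other terms are analytic. Fix rational $\tau_j$ with $f_1,\dots,f_q\ne0$. The new sites are $s_k=t_0+\varepsilon\tau_k$, with a small rational $\varepsilon>0$.

\emph{The first input.} The matrix $(\varepsilon^{-l}\psi_l(s_k))$, $0\le l<q$, $1\le k\le q$, tends to a Vandermonde matrix as $\varepsilon\to0$. So there is a unique vector $\xi^\varepsilon$ with $\xi^\varepsilon_0=\xi_0$ that annihilates all $\psi_l$, and $\xi^\varepsilon\to\xi$. There is also a unique $\kappa^*$ with $\kappa^*_0=0$ such that, for any $B$, the kicks $\kappa=B\xi^\varepsilon+\kappa^*$ satisfy
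\begin{equation}
m(\kappa)=\mu_1,\qquad \chi_1(t')+\sum_ku(t'-s_k)\kappa_k=0\quad(t'\in Z').
\label{screen}
\end{equation}
Define the gain at $s_k$ as $\kappa_k$ divided by the total field at $s_k$. This field is $\chi_1(t_0)$ for $k=0$. For $k\ge1$ it is $B\varepsilon^{\alpha-1}f_k^\varepsilon+O(1)$ as $B\to\infty$, where $f^\varepsilon_k\to f_k$. The gains are thus defined for large $B$, and the response to $\chi_1$ is $\kappa$. By Eq.~(\ref{screen}), no choice of gains on $Z'$ can alter this response. As $B\to\infty$, the gains at $s_1,\dots,s_q$ tend to
\[
\lambda^\varepsilon_k=\varepsilon^{1-\alpha}\xi^\varepsilon_k/f^\varepsilon_k,
\]
which do not depend on $\chi_1$ or $\mu_1$.

\emph{The other inputs.} An input $\chi\in\operatorname{span}(\chi_2,\dots,\chi_\nu)$ produces no kick at $s_0$. With the gains $\lambda_k^\varepsilon$, its kicks at $s_1,\dots,s_q$ are $O(\varepsilon^{1-\alpha}|\chi|)$, because $\lambda^\varepsilon_ku(s_k-s_j)=O(1)$. By Taylor's formula, the field that reaches $Z'$ is
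\[
\chi(t')+\sum_{j<N}c_j(t'-t_0)^{\alpha-1-j}+O(\varepsilon^{N+1-\alpha}|\chi|),
\]
with coefficients $c_j$ linear in $\chi$. The sum defining $\cT'$ is direct, so the main part has norm at least $c|\chi|$, however large the $c_j$ are. These fields therefore form a $(\nu-1)$-dimensional space whose distance from the subspaces of $\cT'|_{Z'}$ tends to zero with $\varepsilon$.

Fix $\varepsilon$ so that this space lies in the open set of controllable spaces given by the induction hypothesis. It stays there for all nearby inputs, normalized at $t_0$ as above. For given inputs and targets, it also stays there when $B$ is finite and large. The gains on $Z'$ can then supply the missing moments for $\chi_2,\dots,\chi_\nu$. With $B$ fixed, every step is continuous in the inputs and targets.
\end{proof}

On the integers we use Eq.~(\ref{filter}) with $U$ in place of $u$, and the moments $\sum_a\binom ai\kappa_a$.

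\begin{lemma}
\label{L2}
For each $J$ there are $\ell>J$, $\delta>0$ and $C$ with the following property. For every $\mu\in\R^{J+1}$ with $|\mu|\le\delta$, there is a filter on $\{1,\dots,\ell\}$, with gains bounded by $C$, such that:

{\rm(i)} its response to any polynomial of degree at most $J$ has zero moments of orders $0,\dots,J$;

{\rm(ii)} a unit kick at $0$, together with the response to its field, has moments $\mu_0,\dots,\mu_J$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L1} to $\cT=\operatorname{span}(1,t,\dots,t^J,u)$ on $(1,2)$, with $\nu=J+2$. Take zero targets for the powers of $t$ and the target $(-1,0,\dots,0)$ for $u$. We obtain gains depending continuously on the targets in a closed ball about this point.

Multiply the sites by a large common multiple $H$ of their denominators, and the gains by $\Gamma(\alpha)H^{1-\alpha}$. Since $\Gamma(\alpha)H^{1-\alpha}U(Ht)\to u(t)$, the rescaled moments of the responses converge to the targets, uniformly on the ball. For large $H$ they cover a smaller concentric ball, by Brouwer's theorem. Power moments and binomial moments are related by an invertible linear map.
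\end{proof}

The next result says that a periodic coefficient stabilizes the map at any non-integer order, and also imitates any given periodic linear recursion.

\begin{proposition}
\label{synth}
Let $W=(W_{kj})$ be a strictly lower triangular band matrix. Suppose that its non-zero entries have both indices odd, and that $W_{k+p,j+p}=W_{kj}$ for an even $p$. For every $\eta>0$ and all large $L$, there are a number $B$ and a $pL$-periodic sequence $\lambda_n$ such that the solution of
\begin{equation}
v=r+U*\kappa,\qquad \kappa_n=\lambda_nv_n+B\sum_{k\ {\rm odd}}b_k\delta_{n,kL},
\label{lin}
\end{equation}
and its samples $y_k=v_{kL}$ satisfy, for $\gamma=0$ and $\gamma=\gamma_0$,
\begin{align}
\|y-Wb\|_\gamma&\le\eta\|b\|_\gamma+C_L\|\nabla^\alpha r\|_\gamma,\label{est1}\\
\|v\|_\gamma&\le C_L\big(\|b\|_\gamma+\|\nabla^\alpha r\|_\gamma\big).\label{est2}
\end{align}
\end{proposition}

\begin{proof}
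We omit $\gamma$ and put $F=\|\nabla^\alpha r\|$. Norms of unknown sequences are taken up to an arbitrary finite time, so they are finite. Constants without the index $L$ do not depend on $L$.

\emph{Step 1: the desired fields.} A finitely supported sequence on $n\ge1$ can be written as $n^{\alpha-1-i}g(1/n)$, with an integer $i\ge2\alpha$ and $g$ continuous on $[0,1]$. By the Weierstrass theorem it is a limit in $\cA$ of elements of $\cM$. The same is then true of any sequence on $n\ge1$ that is $o(n^{-1-\alpha})$.

Using also F2, choose $h\in\cM$ with
\[
h(2k)=-e_\alpha(k)-\theta_k\quad(k\ge1),\qquad\theta_0=0,
\]
where $\|\theta\|_\cA$ is so small that $e_0+\nabla^\alpha\theta$ is invertible in $\cA$. For even $j$ put $h_j=h$. For odd $j$ choose $h_j\in\cM$, periodic in $j$, within $\eta'$ in $\cA$ of the sequence $i\mapsto W_{j+i,j}$. The number $\eta'$ is fixed below. Since $\alpha$ is not an integer, we may write
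\[
h_j=\sum_{i\le J_0}c_{ji}\,u^{(i)}/\Gamma(\alpha),\qquad c_{ji}=0\ \text{ for }i>J_0.
\]

\emph{Step 2: the blocks.} Take $J>\max(J_0,2\alpha)$ and $B=L^{J_0+2-\alpha}$. Block $j$ consists of the times $jL+a$, $0\le a\le\ell$. Put $\lambda_{jL}=B$ for even $j$ and $\lambda_{jL}=0$ for odd $j$. The first kick of the block is then $B\beta_j$, where $\beta_j=y_j$ for even $j$ and $\beta_j=b_j$ for odd $j$. At the other times of the block, use the filter of Lemma~\ref{L2} with
\[
\mu_i=(-1)^ic_{ji}L^{1+i-\alpha}/B=O(1/L).
\]
Outside the blocks put $\lambda_n=0$.

For kicks $\kappa_a$ in block $j$, define the scaled moments
\[
\sigma_i=(-1)^iL^{\alpha-1-i}\sum_a\binom ai\kappa_a,\qquad 0\le i\le\ell.
\]
By Newton's formula, the field of these kicks at time $(j+t)L$, $t\ge1$, equals $\sum_i\sigma_iU_i(t)$, where $U_i(t)=L^{1+i-\alpha}\nabla^iU(tL)$. The expansion of $U$ in powers of its argument and F2 give
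\begin{equation}
|U_i^{(l)}(t)|\le Ct^{\alpha-1-i-l},\qquad
\big\|\nabla^\alpha\big(U_i-u^{(i)}/\Gamma(\alpha)\big)\big\|_\cA=O(1/L).
\label{Ui}
\end{equation}
In the second formula the functions are taken at integer $t\ge1$ and set to zero at $t=0$.

Let $\chi^j(a)$ be the sum of $r$ and the field of the earlier blocks at time $jL+a$, so that $y_j=\chi^j(0)$. The kicks in block $j$ have two parts.

The first part is the kick $B\beta_j$ with the response to it. Its scaled moments are $c_{ji}\beta_j$ for $i\le J$, and $O(L^{J_0-J}|\beta_j|)$ for $i>J$.

The second part is the response to $\chi^j$. Let $S'_j$ be its largest scaled moment in modulus, and let $S_j$ be that of the whole block. Write $\chi^j$ as a polynomial of degree at most $J$ plus a remainder of size $O(|\nabla^{J+1}\chi^j|)$, where $|\cdot|$ is the maximum over the block. Lemma~\ref{L2}(i) gives
\begin{equation}
S'_j\le CL^{\alpha-2-J}|\chi^j|+CL^{\alpha-1}|\nabla^{J+1}\chi^j|.
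\label{side}
\end{equation}
For the sequences of these maxima we have
\begin{equation}
\|\nabla^{J+1}\chi\|\le CL^{-J-1}\|S\|+C_LF,\qquad
\|\chi\|\le C\|y\|+C\|S\|+C_LF.
\label{chi}
\end{equation}
The first bound follows from Eq.~(\ref{Ui}) and F1, since $J>2\alpha$. For the second, extrapolate $\chi^k(a)$ from $y_k,\dots,y_{k-J}$. By Eq.~(\ref{Ui}), block $j$ contributes $O(S_j(1+k-j)^{\alpha-2-J})$ to the error. The contribution of $r$ is bounded as in F3.

Since $\|S\|\le C\|\beta\|+\|S'\|$, Eqs.~(\ref{side}) and (\ref{chi}) give, as $L\to\infty$,
\[
\|S'\|\le o(1)(\|y\|+\|b\|)+C_LF.
\]
With Eqs.~(\ref{sampling}) and (\ref{Ui}), this yields
\begin{equation}
y_k=\sum_{j<k}h_j(k-j)\beta_j+w_k,\qquad
\|\nabla^\alpha w\|\le o(1)(\|y\|+\|b\|)+C_LF.
\label{macro}
\end{equation}

\emph{Step 3: stabilization.} Put $\tilde y=y-Wb$ and $z_k=y_{2k}=\tilde y_{2k}$. Equation~(\ref{macro}) becomes
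\[
\tilde y_k=\sum_jh(k-2j)z_j+w'_k,
\]
where
\[
\|\nabla^\alpha w'\|\le\Delta:=(C\eta'+o(1))\|b\|+o(1)\|y\|+C_LF.
\]
At even indices this reads $(e_\alpha+\theta)*z=w'^{(2)}$. Applying $\nabla^\alpha$ and inverting $e_0+\nabla^\alpha\theta$ gives $\|z\|\le C\Delta$. Since $\nabla^\alpha h\in\cA$, also $\|\nabla^\alpha\tilde y\|\le C\Delta$. Hence $\|\tilde y\|\le C\Delta$, by Eq.~(\ref{sampling}).

The constants $C$ in this step depend only on $\alpha$ and $h$. Choosing first $\eta'$ and then $L$ proves Eq.~(\ref{est1}). Equation~(\ref{chi}) now bounds $\chi$, and hence $\kappa$. Finally, $\nabla^\alpha v=\nabla^\alpha r+A*\kappa$, and Eq.~(\ref{sampling}) with $q=L$ gives Eq.~(\ref{est2}).
\end{proof}

By Eq.~(\ref{est2}) with $\gamma=0$, the causal periodic operator $(b,\nabla^\alpha r)\mapsto v$ has absolutely summable rows. It extends to bounded two-sided data, with the same bounds. For a two-sided $b$ and no forcing, we obtain a bounded solution of $\nabla^\alpha v=A*\kappa$ of the form
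\begin{equation}
v=Vb,\qquad y=(W+E)b,\qquad \|E\|_{\ell^\infty\to\ell^\infty}\le\eta.
\label{two}
\end{equation}
It is the only bounded solution. Indeed, a bounded solution with zero data, restricted to $n\ge n_0$, solves Eq.~(\ref{lin}) with $\nabla^\alpha r=O((1+n-n_0)^{-\alpha})$. Equation~(\ref{est2}) with $\gamma=\gamma_0$ and $n_0\to-\infty$ shows that it vanishes.

\section{Attractors of the Universal Maps}
\label{attractors}

An attractor is of use only if trajectories of Eq.~(\ref{map}) reach it. The following lemma provides the necessary transient. Let $\cX$ be the space of sequences $r$ with $(\nabla^\alpha r)_n\to0$, with the norm $\|\nabla^\alpha r\|_0$.

\begin{lemma}
\label{L3}
Let $\cI\subset\R\setminus\{0\}$ be compact, $r\in\cX$ and $\delta>0$. There are finitely many kicks at negative times whose field avoids $\cI$ at negative times and, restricted to $n\ge0$, is within $\delta$ of $r$ in $\cX$.
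\end{lemma}

\begin{proof}
We first ignore $\cI$. For $n>N$, the gamma and beta integrals give
\[
\nabla^NU(n)=\int_0^1s^{n-N-1}\,d\varrho(s),
\]
where $\varrho$ has a density of constant non-zero sign on $(0,1)$. The summable sequences $\nabla^NU(\cdot+k)$, $k>N$, are fields of kicks at negative times. If a bounded sequence $\psi$ annihilates all of them, then the finite measure $\hat\psi\,d\varrho$ has zero moments, so $\psi=0$. Their span is therefore dense in $\ell^1$.

Next, $\ell^1$ is dense in $\cX$. Indeed, $\nabla^\alpha\ell^1$ is invariant under right shifts and contains the coefficient sequences of $((1-z)/(1-tz))^\alpha$, which tend to $e_0$ in $\ell^2$ as $t\uparrow1$.

Now fix $j_0>N$, and apply this density result with the origin of time at $-j_0$. We obtain a field that approximates $r$ on $n\ge0$ and takes values as far from $\cI$ as we wish on $[-j_0,-1]$.

Go through the times $n<-j_0$ in increasing order. Whenever the field at $n$ lies in $\cI$, add the kicks $(-1)^j\binom Nj\tau$ at the times $n-1+j$, $0\le j\le N$. This changes no earlier value and moves the value at $n$ by $\tau U(1)$. So some $\tau$, bounded in terms of $\cI$ alone, moves it out of $\cI$.

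All these corrections together change the field by at most $C\sum_j|\nabla^NU(j)|$ on $[-j_0,-1]$, and by at most $C\sum_{j>j_0}|\nabla^NU(j)|$ on $n\ge0$. Here $C$ does not depend on $j_0$. It remains to choose $j_0$ large, and then the values on $[-j_0,-1]$ far enough from $\cI$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We construct a smooth $G$, prove persistence, and then approximate $G$ by a polynomial. We may assume that $\Phi$ is polynomial. In (b) and (c) this uses the structural stability of locally maximal hyperbolic sets \cite{KH}. Powers of linear forms span the polynomials \cite{Pinkus}, so
\begin{equation}
\Phi_i(Y)=\sum_{l=1}^q a_{il}\,(\omega_l\cdot Y)^{n_l}.
\label{ridge}
\end{equation}

\emph{A periodically varying map.} Put $p=2(q+d)$, and from now on let $y$ denote the samples with odd indices. In each period, call the first $q$ of them hidden and the last $d$ the output $Y_k$. Set $b=\Psi(y)$, where $\Psi$ acts as $y\mapsto y^{n_l}$ at the $l$th hidden index and as the identity at the outputs. Cut these functions off smoothly outside a large interval.

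Let $W$ feed the $l$th hidden index from the preceding outputs, with the weights $\omega_l$. Let it feed the $i$th output from the hidden indices of the same period, with the weights $a_{il}$. If $y=W\Psi(y)+g$ and $g$ is small, Eq.~(\ref{ridge}) gives
\begin{equation}
Y_{k+1}=\Phi(Y_k)+O(\|g\|_0)\qquad\text{whenever }Y_k\in D.
\label{pseudo}
\end{equation}
Apply Proposition~\ref{synth} with a small $\eta$, and put $P=pL$.

To start from $Y^s$, run Eq.~(\ref{lin}) for one preliminary period with $r=0$, taking $b=0$ at the hidden indices and $b=Y^s$ at the outputs. Let $r^s$ be the field that this period leaves on the later times, which we number from $0$. Now consider Eq.~(\ref{lin}) with $b=\Psi(y)$ and a forcing $r$ close to $r^s$ in $\cX$. By Eqs.~(\ref{est1}) and (\ref{pseudo}), its outputs have the properties in (a). By Eq.~(\ref{est2}), there is an $R$ such that $|v_n|\le R-1$ for all these solutions, and also for $v=V\Psi(y)$ with any two-sided $y$.

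\emph{An autonomous map.} For large $P$ we have $\hat A(e^{\pm2\pi i/P})\ne0$. Hence, for
\[
\bar x_n=c_0+c_1\cos(2\pi n/P+\vartheta),
\]
there is a $P$-periodic $\bar\kappa$ that satisfies the two-sided equation $\nabla^\alpha\bar x=A*\bar\kappa$. Choose $\vartheta$, $c_1$ and $c_0$ so that the $P$ intervals $\cI_n=[\bar x_n-R,\bar x_n+R]$ are disjoint and their union $\cI$ omits $0$. On $\cI_n$ define
\begin{equation}
-G(\bar x_n+v)=\bar\kappa_n+\lambda_nv+B\sum_{k\ {\rm odd}}\delta_{n,kL}\Psi_k(v).
\label{G}
\end{equation}
The interval in which $x_n$ lies thus plays the part of a clock. The $t_i$ are the output times, and $a_i=\bar x_{t_i}$.

Suppose that $\phi$ and a transient at negative times leave the field $\rho$ on $n\ge0$. As long as $x_n\in\cI_n$, the difference $v=x-\bar x$ solves Eq.~(\ref{lin}) with $b=\Psi(y)$ and
\[
r=\rho-\bar r,\qquad \bar r=\bar x-U*\bar\kappa,
\]
where the convolution is one-sided. Here $\nabla^\alpha\bar r=O(n^{-\alpha})$, because it consists of the omitted tails of the two-sided equation.

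Apply Lemma~\ref{L3} to $\bar r+r^s$ for each $s$. Pad the transients with zeros so that all start at one time $-n_0$, a multiple of $P$. The field values depend on the kicks in a triangular way. After a small change of the kicks, all values at the times $-n_0<n<0$ are therefore distinct and non-zero, also for different $s$.

Add small free terms $\phi^s$ with distinct initial values. All transient points are now distinct and lie outside $\cI$. At each of them define $-G$ to be the required kick, and extend $G$ smoothly to $\R$. The field $\rho\in\cX$ depends continuously on the initial data. So for all data near $\phi^s$ the forcing $r$ is close to $r^s$, and the bound $|v_n|\le R-1$ keeps $x_n$ in $\cI_n$ forever. This proves (a). By F2, $\|\nabla^\alpha r\|_{\gamma_0}$ is finite for these trajectories.

\emph{Proof of {\rm(b)}.} For $Y\in\Lambda$, let $y^0$ be the two-sided solution of $y=W\Psi(y)$ whose outputs are the orbit of $Y$. By hyperbolicity, the operator
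\[
(X_k)\mapsto\big(X_{k+1}-\Phi'(Y_k)X_k\big)
\]
is invertible on $\ell^\infty$, uniformly in $Y$ \cite{Palmer}. Eliminating the hidden variables shows that $1-W\Psi'(y^0)$ is uniformly invertible too. By the contraction principle there is an $\epsilon_0>0$ such that, for small $\eta$, the equation
\begin{equation}
y=(W+E)\Psi(y)
\label{fix}
\end{equation}
has exactly one solution within $\epsilon_0$ of $y^0$. This solution is within $O(\eta)$ of $y^0$.

Put $\Theta(Y)=\bar x+V\Psi(y)$. By Eq.~(\ref{G}) it is a limit trajectory. Uniqueness shows that $\Theta$ conjugates $\Phi$ to the shift by $P$ and, by compactness, that $\Theta$ is continuous. It is injective because $\Phi|_\Lambda$ is expansive.

Conversely, take a limit of shifts by multiples of $P$ of a trajectory from (a). It is a limit trajectory with $x_n\in\cI_n$. By the uniqueness in Eq.~(\ref{two}), it equals $\bar x+V\Psi(y)$ with $y$ solving Eq.~(\ref{fix}). Its outputs form a two-sided $O(\eta)$-pseudo-orbit in $D$. For small $\eta$ this pseudo-orbit stays near $\Lambda$ and is shadowed by an orbit in $\Lambda$ \cite{Palmer}. Hence $y$ is within $\epsilon_0$ of some $y^0$, and the limit belongs to $\Theta(\Lambda)$.

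\emph{Proof of {\rm(c)}.} By (b), $x_n-x^*_n\to0$ for a $P$-periodic $x^*$. The difference solves Eq.~(\ref{lin}) with $b=\Psi(y)-\Psi(y^*)$ and a forcing with $\|\nabla^\alpha r\|_{\gamma_0}<\infty$. At large indices, $b=(\Psi'(y^0)+O(\eta))(y-y^*)$.

The point $\Lambda$ is a hyperbolic sink. So $1-W\Psi'(y^0)$ has a causal inverse with an exponentially decaying kernel, which is bounded in $\|\cdot\|_{\gamma_0}$. For small $\eta$, Eq.~(\ref{est1}) gives
\[
\|y-y^*\|_{\gamma_0}\le\tfrac12\|y-y^*\|_{\gamma_0}+C
\]
up to every finite time, with $C$ independent of that time. Equation~(\ref{est2}) then gives $x_n-x_n^*=O(n^{-\gamma_0})$.

If the difference were $o(n^{-\gamma_0})$, Eq.~(\ref{diff}) would give $\nabla^\alpha\phi=o(n^{-\gamma_0})+O(n^{-\alpha})$. This is false when $\alpha>1$ and $\deg\phi=N-1$, since $\nabla^\alpha e_N\sim n^{-\gamma_0}/\Gamma(N-\alpha)$.

\emph{Persistence.} Replace $G$ by $G+g$, with $g$ small in $C^1$ on an interval containing $\cI$ and the transients. The transients change little, and the small term $-A*g(x)$ is added to $\nabla^\alpha r$. So (a) persists.

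For (b), extend each $g(\bar x_n+\cdot)$ from $[-R,R]$ to $\R$ with a small $C^1$ norm. For a given $b$, solve the perturbed two-sided equation for $v$ by contraction. The solution differs from $Vb$ by a map with small supremum and small Lipschitz constant. Thus $E$ is replaced by an equally small nonlinear operator, and the proof is unchanged. In (c), the new term is a small multiple of $\|x-x^*\|_{\gamma_0}$ and is absorbed.
\end{proof}

\section{Standard $\alpha$-Families of Maps with $2<\alpha<3$}
\label{standard}

The nonlinearity in Theorem~\ref{main} is specially constructed. Stability above order two also occurs for $G(x)=K\sin x$. We call a periodic limit trajectory \emph{linearly stable} if the equation
\[
\nabla^\alpha v=f-A*(\lambda v),\qquad\lambda_n=G'(x_n),
\]
has a bounded solution for every bounded one-sided $f$.

\begin{theorem}
\label{std}
Fix either kernel in Eq.~(\ref{kernels}) and any $K_0$. For an open dense set of $\alpha\in(2,3)$, the standard map has a linearly stable cycle of period four at some $K>K_0$.
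\end{theorem}

\begin{proof}
\emph{Stable coefficients.} Let $\lambda_n=\bar\lambda+(-1)^n\Delta$ and $w(z)=(1-z)^\alpha$. The equations for $\hat v(z)$ and $\hat v(-z)$ have the determinant
\[
\Pi(z)=\big(w(z)+\bar\lambda\hat A(z)\big)\big(w(-z)+\bar\lambda\hat A(-z)\big)-\Delta^2\hat A(z)\hat A(-z).
\]
By Wiener's lemma, linear stability holds if $\Pi\ne0$ in the closed unit disk. This condition is open in $(\alpha,\bar\lambda,\Delta)$.

For small $\bar\lambda$ and $\Delta$, the even function $\Pi$ can vanish only near $z=\pm1$. With $z=e^{-s}$, the equation $\Pi=0$ near $z=1$ reads
\begin{equation}
s^\alpha(1+o(1))+\bar\lambda-\Delta^2Q(s)=0,\qquad
Q(s)=\frac{\hat U(-e^{-s})}{1+\bar\lambda\hat U(-e^{-s})}.
\label{char}
\end{equation}
The function $Q$ is analytic at $0$. For $\bar\lambda=0$ we have $Q'(0)=-c$, where
\[
c=\frac{(2^{1+\alpha}-1)\zeta(-\alpha)}{\Gamma(\alpha)}\qquad\text{or}\qquad c=2^{-\alpha}\Big(\frac\alpha2-1\Big)
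\]
for the two kernels. Both numbers are positive for $2<\alpha<3$.

Choose $\Delta$ and $\bar\lambda$ so that $c\Delta^2=\varepsilon^{\alpha-1}$ and $\bar\lambda-\Delta^2Q(0)=\delta\varepsilon^\alpha$. With $s=\varepsilon\sigma$ and $\varepsilon\to0$, Eq.~(\ref{char}) becomes
\[
\sigma^\alpha(1+o(1))+\sigma(1+o(1))+\delta=0.
\]
Since $\alpha<3$, the function $\sigma^{\alpha-1}+1$ has no zeros with $\operatorname{Re}\sigma\ge0$. For small $\delta>0$, a zero of $\sigma^\alpha+\sigma+\delta$ in this half-plane would therefore lie near $0$. But there $|\sigma^\alpha|<|\sigma+\delta|$. Hence
\[
|\sigma^\alpha+\sigma+\delta|\ge c'(|\sigma|^\alpha+|\sigma|+1)
\]
on the half-plane, and Eq.~(\ref{char}) has no zeros there for small $\varepsilon$. So near every order in $(2,3)$ there is a stable pair $(\lambda_0,\lambda_1)$.

\emph{Cycles with these coefficients.} The sequence $a,b,-a,-b,\dots$ is a limit trajectory if
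\begin{equation}
a-ib=-K\hat U(-i)(\sin a-i\sin b).
\label{four}
\end{equation}
Its coefficients $\lambda_n$ alternate between $K\cos a$ and $K\cos b$. For integers $m,m'$ put
\[
a=2\pi m+\arccos(\lambda_0/K),\qquad b=2\pi m'+\arccos(\lambda_1/K).
\]
Equation~(\ref{four}) becomes
\begin{equation}
2\pi(m-im')=K\Omega(\alpha)+O(1),\qquad\Omega=-(1-i)\hat U(-i),
\label{lattice}
\end{equation}
where the remainder is continuous in $(K,\alpha)$.

The function $\Omega$ is analytic in $\alpha$. Its argument is not constant, because $\hat U(-i)=-1/2$ at $\alpha=2$, while $\hat U(-i)$ is not real at $\alpha=3$. Every interval of orders therefore contains a subinterval $I$ on which $(K,\alpha)\mapsto K\Omega(\alpha)$ is a diffeomorphism and one pair $(\lambda_0,\lambda_1)$ is stable.

The image of $[K_1,2K_1]\times I$ contains a disk of radius proportional to $K_1$. By Brouwer's theorem, so does its image under the right side of Eq.~(\ref{lattice}) when $K_1$ is large. Such a disk contains a point $2\pi(m-im')$, which proves density. Since $\Pi(-i)\ne0$, the solution of Eq.~(\ref{four}) is non-degenerate and persists when $\alpha$ varies.
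\end{proof}

\section{Conclusion}
\label{conclusion}

A non-integer order places no restriction on the hyperbolic attractors that a scalar map with power-law memory can have. In particular, $\alpha=2$ is not an upper limit for dissipative behavior. A fixed point offers only a constant coefficient $G'(x)$, but a cycle offers a periodic one, and a periodic coefficient can stabilize a map of any non-integer order.

The results have limits. The polynomial in Theorem~\ref{main} is not explicit, and we have no useful bound on its degree or on the period $P$. Theorem~\ref{std} concerns linear stability only and does not identify initial data that reach the cycle. Neither theorem describes cascade of bifurcations type trajectories.

Several problems remain open. One is to find how the least period of a stable cycle depends on $\alpha$. Another is to decide whether the standard map has stable cycles for $\alpha>3$, and whether the logistic map has them for $\alpha>2$.

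\end{document}
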